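\documentclass{article}

\usepackage{amssymb}

\newcommand{\proof}{{\bf Proof:  }}
\newcommand{\remark}{{\bf Remark:  }}
\newcommand{\example}{{\bf Example:  }}
\newcommand{\hb}{\newline\hspace*{\fill}$\Box$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\parindent0pt

\title{\bf Cell decompositions of framed quiver moduli for lexicographic stabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}



\maketitle

\begin{abstract} Moduli spaces of stable quiver representations with coprime dimension vector are conjectured to admit cell decompositions. The conjecture is proved for lexicographic stabilities of arbitrary signs, for every quiver and every dimension vector with an entry equal to one. Non-commutative Hilbert schemes are the case of constant sign. For a fixed quiver and such a dimension vector, the stabilities covered have logarithmic density one. Each cell contains a tree module, and the cells are counted by a product of $q$-hypergeometric series. The conjecture for all stabilities remains open.
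\end{abstract}

\section{Introduction}\label{introduction}

\subsection{Framed quiver moduli}

We work over an algebraically closed field $k$. Let $Q$ be a finite quiver with set of vertices $\{0\}\cup I$. Loops, oriented cycles and arrows in both directions at $0$ are allowed. Fix $d\in{\bf N}I$ and put $d_0=1$. The group $G_d=\prod_{i\in I}{\rm GL}_{d_i}(k)$ acts by base change on
$$R_d=\bigoplus_{\alpha:i\rightarrow j}{\rm Hom}(k^{d_i},k^{d_j}).$$
A representation $X$ of $Q$ is called {\it unframed} if $X_0=0$. For a stability $\Theta\in{\bf Z}^I$ and unframed $X$, we write $\Theta(X)=\sum_{i\in I}\Theta_i\dim X_i$. We always assume that $d$ is {\it coprime} for $\Theta$, that is,
$$\sum_{i\in I}\Theta_ie_i\not=0\;\mbox{ for all }\; 0\not=e\leq d\mbox{ in }{\bf N}I.$$
A representation $M\in R_d$ is {\it stable} if
\begin{itemize}
\item[(S1)] $\Theta(U)<0$ for all non-zero unframed subrepresentations $U$ of $M$, and
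\item[(S2)] $\Theta(L)>0$ for all non-zero unframed factor representations $L$ of $M$.
\end{itemize}
This is King's notion \cite{Ki} for the weight $\Theta_0=-\sum_{i\in I}\Theta_id_i$, and coprimality makes every semistable representation stable. The group $G_d$ acts freely on the set $R_d^{\rm st}$ of stable points. The quotient
$${\rm M}(Q,d,\Theta)=R_d^{\rm st}/G_d$$
is a fine moduli space. It is smooth, irreducible if non-empty, and projective over the affine variety $R_d//G_d$.\\[1ex]
A {\it cell decomposition} of a variety is a finite filtration by closed subvarieties whose successive complements are isomorphic to affine spaces. M.~Reineke \cite{Re1} constructed one for the non-commutative Hilbert scheme ${\rm H}_{d,n}^{(m)}$. In our notation, $I$ is then a single vertex with $m$ loops which receives $n$ arrows from $0$, and $\Theta<0$. He later conjectured that cell decompositions exist for all quiver moduli with coprime dimension vector \cite[Section 6]{Re2}. The rationality of these spaces \cite{Sch2} and the structure of their Chow rings \cite{KW} support the conjecture; see also the introduction of \cite{BF}.\\[1ex]
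If all $\Theta_i$ are negative, stability means that $M$ is generated by $M_0$. One can then select a basis of $M$ among the paths starting in $0$. This leads to the cells of \cite{Re1} and, for arbitrary quivers, to those of J.~Engel and Reineke \cite{ER}. If all $d_i\leq 1$, the moduli spaces are toric \cite{Hi}. When $\Theta$ has entries of both signs, a stable representation is in general neither generated nor cogenerated by $M_0$, and no such basis exists. Torus localization, developed by T.~Weist \cite{We} and continued in \cite{BF,KiWe}, reduces the question to quivers which are trees. There it stops, since the torus scaling the arrows of a tree acts trivially on the moduli space.

\subsection{Results}

\begin{definition}\label{lex} The stability $\Theta$ is called lexicographic for $(Q,d)$ if there are distinct vertices $i_1,\ldots,i_s\in I$ with the following properties:
\begin{enumerate}
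\item We have $d_i\leq 1$ for all $i\in I\setminus\{i_1,\ldots,i_s\}$.
\item Let $X$ be an unframed indecomposable representation of dimension vector at most $d$ whose support meets $\{i_1,\ldots,i_s\}$, and let $p$ be minimal with $X_{i_p}\not=0$. Then $\Theta(X)$ has the same sign as $\Theta_{i_p}$.
\end{enumerate}
\end{definition}

Stabilities of constant sign are lexicographic, and so are all stabilities if all $d_i\leq 1$. The main further examples are the {\it separated} stabilities. By this we mean that, for some numbering $I=\{1,\ldots,n\}$,
$$|\Theta_p|>\sum_{l>p}d_l|\Theta_l|\;\mbox{ for all }p=1,\ldots,n.$$
The numbering and the signs of the $\Theta_p$ can be prescribed at will.

\begin{theorem}\label{main1} If $\Theta$ is lexicographic for $(Q,d)$, then ${\rm M}(Q,d,\Theta)$ has a cell decomposition, each cell of which contains a tree module.
\end{theorem}

Separated stabilities exist for every $Q$ and every $d$, so the theorem restricts neither the shape of the quiver nor the dimensions $d_i$ for $i\in I$. The proof, in section \ref{celldec}, alternates two operations. Localization replaces the quiver by trees. On a tree, the first vertex $i_1$ forces one particular path to act non-trivially on all stable representations. Contracting this path leaves the moduli space unchanged and lowers the dimension vector. It also creates new cycles, and with them a torus action which the tree does not display.\\[1ex]
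The first operation is that of \cite{We}. The second is an explicit instance of passing to a perpendicular category \cite{Sch1}; for a single invertible arrow, it appears in \cite[Section 6]{Bi}. What is new here is a class of stabilities which is preserved by both operations, and on which their alternation ends in points.\\[1ex]
Section \ref{applications} treats tree modules and cohomology. In section \ref{generating}, the cells for separated stabilities are counted in closed form. Section \ref{asymp} measures the range of Theorem \ref{main1}:

\begin{theorem}\label{main2} For fixed $Q$ and $d$, the stabilities $\Theta\in({\bf Z}\setminus\{0\})^I$ for which $d$ is coprime and ${\rm M}(Q,d,\Theta)$ has a cell decomposition have logarithmic density one.
\end{theorem}

These results fall short of the full conjecture. They say nothing about dimension vectors without an entry $1$, such as those of general Kronecker moduli. Nor do they cover, in general, weights of opposite signs and comparable size at vertices of dimension at least two. Such weights are negligible for the logarithmic density, but not for the ordinary one.

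\section{Lexicographic stabilities}\label{stabilities}

Let $\Theta$ be separated, and let $\varepsilon_p$ be the sign of $\Theta_p$. For $0\not=e\leq d$, the sum $\sum_p\Theta_pe_p$ is non-zero and has the sign of its first non-zero term. Thus $d$ is coprime, and $\Theta$ is lexicographic. Stability becomes a condition of linear algebra:

\begin{lemma}\label{explicit} For separated $\Theta$, a representation $M\in R_d$ is stable if and only if the following holds for $p=1,\ldots,n$:
\begin{enumerate}
\item If $\varepsilon_p=+$, no non-zero vector of $M_p$ is annihilated by all paths from $p$ to the vertices $0,\ldots,p-1$.
\item If $\varepsilon_p=-$, the space $M_p$ is spanned by the images of the paths from the vertices $0,\ldots,p-1$ to $p$.
\end{enumerate}
\end{lemma}

\proof Condition (S1) fails exactly if there are an index $p$ with $\varepsilon_p=+$ and a subrepresentation $U$ with $U_0=\ldots=U_{p-1}=0$ and $U_p\not=0$. We may take $U$ to be generated by one vector of $M_p$, so (S1) is equivalent to the first condition. Dually, (S2) is equivalent to the second.\hb

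In particular, the moduli space depends only on the numbering and the signs. We denote it by ${\rm M}_d^\varepsilon$.\\[1ex]
\example Let $Q$ have $a$ arrows from $0$ to $2$, $m$ loops at $2$, and $b$ arrows from $2$ to $1$. A representation consists of vectors $v_1,\ldots,v_a\in M_2$, endomorphisms $\varphi_1,\ldots,\varphi_m$ of $M_2$, and maps $g_1,\ldots,g_b:M_2\rightarrow M_1$. For $\varepsilon=(-,-)$, the space ${\rm M}_d^\varepsilon$ is a Grassmann bundle over ${\rm H}_{d_2,a}^{(m)}$. For $\varepsilon=(-,+)$, stability requires the vectors $g_j\varphi_wv_l$ to span $M_1$ and the maps $g_j\varphi_w$ to have no common kernel, where $\varphi_w$ runs through all words in the $\varphi_i$. The $v_l$ need no longer generate $M_2$.\\[2ex]
For a general lexicographic stability, we may delete all vertices $i\in I$ with $d_i=0$, and we will do so tacitly. We may also replace $Q$ by its opposite, $\Theta$ by $-\Theta$, and each representation by its dual. This interchanges (S1) and (S2), and it preserves both the moduli space and Definition \ref{lex}. It therefore suffices to treat the case $\Theta_{i_1}<0$.

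\begin{lemma}\label{dominant} Let $\Theta$ be lexicographic with $s\geq 1$, put $i=i_1$, and assume $\Theta_i<0$. Let $M\in R_d$.
\begin{enumerate}
\item If $M$ is stable, then $M_i$ is spanned by the images of the paths from $0$ to $i$.
\item $M$ satisfies (S1) provided that $\Theta(U)<0$ for all non-zero subrepresentations $U$ with $U_0=U_i=0$.
\end{enumerate}
\end{lemma}

\proof Let $L$ be the factor of $M$ by the subrepresentation generated by $M_0$. If $L_i\not=0$, some indecomposable summand $X$ of $L$ has $X_i\not=0$. Then $\Theta(X)<0$ by Definition \ref{lex}. Since $X$ is an unframed factor of $M$, this contradicts (S2).\\[1ex]
It is enough to check (S1) on indecomposable $U$. If $U_i\not=0$, then $\Theta(U)<0$ holds by Definition \ref{lex}. This gives the second statement.\hb

\section{The cell decomposition}\label{celldec}

\subsection{Localization}

Choose a positive integer $w_\alpha$ for each arrow, and let $z\in k^*$ act on $R_d$ by $M_\alpha\mapsto z^{w_\alpha}M_\alpha$. The action commutes with $G_d$ and preserves stability, so it descends to $Y={\rm M}(Q,d,\Theta)$.

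\begin{lemma}\label{bb} If every connected component of the fixed locus of $Y$ has a cell decomposition, then so has $Y$. Each cell of $Y$ contains a cell of the fixed locus.
\end{lemma}

\proof As the $w_\alpha$ are positive, every point of $R_d//G_d$ has a limit for $z\rightarrow 0$. Since $Y$ is projective over $R_d//G_d$, the same is true in $Y$. For a component $F$ of the fixed locus, let $Y_F$ be the set of points whose limit lies in $F$. Then $Y$ is the disjoint union of the $Y_F$. The theorem of Bia{\l}ynicki-Birula \cite{BB,He} states that $F$ is smooth, that $Y_F$ is locally closed, and that the limit map $\pi:Y_F\rightarrow F$ is a Zariski locally trivial fibration in affine spaces.\\[1ex]
Embed $Y$ equivariantly as a locally closed subvariety of ${\bf P}(E)$, where $E=\bigoplus_cE_c$ is a representation of $k^*$ (see \cite{Su}). For $y\in Y$, let $c(y)$ be the lowest weight in which $y$ has a non-zero component. The sets $\{c(y)\geq c\}$ are closed. On $\{c(y)=c\}$, the limit map is the projection to ${\bf P}(E_c)$, hence a morphism. This set is thus a disjoint union of some of the $Y_F$, each of them open and closed in it. Consequently, the $Y_F$ are the successive complements in a filtration of $Y$ by closed subvarieties.\\[1ex]
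It remains to show that $\pi^{-1}(C)$ is an affine space for each cell $C$ of $F$. This is an irreducible affine variety. Its coordinate ring $B$ is non-negatively graded and smooth over $B_0=k[C]$. So $B_+/B_+^2$ is a graded projective $B_0$-module, whose rank is the fibre dimension of $\pi$. A homogeneous section of $B_+\rightarrow B_+/B_+^2$ induces a surjection
$${\rm Sym}_{B_0}(B_+/B_+^2)\rightarrow B.$$
Both rings are domains of the same dimension, so it is an isomorphism. Hence $\pi^{-1}(C)$ is a vector bundle over $C$, which is trivial by the Quillen--Suslin theorem \cite{Qu}.\hb

Let $\widehat{Q}$ be the quiver with vertices $(j,c)$, for $j\in\{0\}\cup I$ and $c\in{\bf Z}$, and with an arrow $(j,c)\rightarrow(l,c+w_\alpha)$ for each $\alpha:j\rightarrow l$ and each $c$. Its representations are the graded representations of $Q$; forgetting the grading will be called push-down. Put $\widehat{\Theta}_{(j,c)}=\Theta_j$. A {\it lift} of $d$ is a dimension vector $\widehat{d}$ with $\widehat{d}_{(0,0)}=1$ and $\sum_c\widehat{d}_{(j,c)}=d_j$ for all $j\in\{0\}\cup I$. Given a lift, we restrict $\widehat{Q}$ to its support and take $(0,0)$ as the new vertex $0$. Then $\widehat{d}$ is coprime for $\widehat{\Theta}$.\\[1ex]
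The following is \cite[Theorem 3.8]{We}. We include the short proof available in the framed case.

\begin{lemma}\label{fixed} Every component of the fixed locus of $Y$ is isomorphic to ${\rm M}(\widehat{Q},\widehat{d},\widehat{\Theta})$ for some lift $\widehat{d}$.
\end{lemma}

\proof The universal bundles $R_d^{\rm st}\times^{G_d}k^{d_j}$ are $k^*$-equivariant. Over a component $F$, they split into eigenbundles. Number these so that the bundle at $0$ has degree zero and each $\alpha$ raises degrees by $w_\alpha$. We obtain a family of representations of $\widehat{Q}$ whose dimension vector is a lift $\widehat{d}$. They are stable, since (S1) and (S2) hold in particular for graded subrepresentations and factors. This defines a morphism $F\rightarrow{\rm M}(\widehat{Q},\widehat{d},\widehat{\Theta})$.\\[1ex]
Conversely, let $M$ be the push-down of a stable representation of dimension vector $\widehat{d}$. Extend $\Theta$ to all subrepresentations by means of the weight $\Theta_0$. Because
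$$\Theta(U+U')+\Theta(U\cap U')=\Theta(U)+\Theta(U'),$$
there is a unique largest subrepresentation on which $\Theta$ is maximal. The action of $k^*$ on $M$ given by the grading permutes the subrepresentations, so this one is graded. The maximum is therefore zero. Thus $M$ is semistable, hence stable, and it is a fixed point of $Y$.\\[1ex]
As $G_d$ acts freely, the given grading of $M$ agrees with the one defined by the eigenbundles. The variety ${\rm M}(\widehat{Q},\widehat{d},\widehat{\Theta})$ is irreducible, so push-down maps it into $F$. The two morphisms are inverse to each other.\hb

\begin{lemma}\label{cover} If $\Theta$ is lexicographic for $(Q,d)$, then $\widehat{\Theta}$ is lexicographic for $(\widehat{Q},\widehat{d})$.
\end{lemma}

\proof List the vertices over $i_1$ in any order, then those over $i_2$, and so on. All other vertices have dimension at most one. Let $\widehat{X}$ be unframed and indecomposable, of dimension vector at most $\widehat{d}$, and suppose that the first listed vertex in its support lies over $i_p$.\\[1ex]
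The endomorphism algebra of the push-down $X$ is finite dimensional and ${\bf Z}$-graded, and its part of degree zero is local. Such an algebra is itself local \cite{GG}, so $X$ is indecomposable. The first of the vertices $i_1,\ldots,i_s$ in its support is $i_p$. Hence $\widehat{\Theta}(\widehat{X})=\Theta(X)$ has the sign of $\Theta_{i_p}$.\hb

\subsection{Contraction of a path}

In this subsection, the graph underlying $Q$ is a tree and ${\rm M}(Q,d,\Theta)$ is non-empty. We assume that $\Theta$ is lexicographic with $s\geq 1$, and that $i=i_1$ satisfies $d_i\geq 1$ and $\Theta_i<0$.\\[1ex]
A tree contains at most one oriented path from $0$ to $i$. By Lemma \ref{dominant}, such a path
$$\gamma:\;\; 0=j_0\stackrel{\alpha_1}{\longrightarrow}j_1\stackrel{\alpha_2}{\longrightarrow}\ldots\stackrel{\alpha_r}{\longrightarrow}j_r=i$$
does exist, we have $d_i=1$, and $R_d^{\rm st}$ lies in the open set
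$$R_d^\gamma=\{M\in R_d\, :\, M_{\alpha_r}\cdots M_{\alpha_1}\not=0\}.$$
The dimensions at $j_1,\ldots,j_{r-1}$ may be arbitrarily large. Put $J=\{j_1,\ldots,j_r\}$. An arrow not belonging to $\gamma$ has at most one end point in $\{0\}\cup J$.

\begin{definition} Let $Q'$ arise from $Q$ as follows. Remove $\alpha_1$. For every arrow $\beta$ outside $\gamma$ with an end point in $J$, keep $\beta$ and add a copy $\beta^0$ in which that end point is replaced by $0$. Put $d_j'=d_j-1$ for $j\in J$, and $d_j'=d_j$ otherwise.
\end{definition}

The full subquivers of $Q$ and $Q'$ on $I$ coincide, and $d'\leq d$. Hence $d'$ is coprime for $\Theta$, and $\Theta$ is lexicographic for $(Q',d')$. Note that $d_i'=0$.

\begin{proposition}\label{contract} The varieties ${\rm M}(Q,d,\Theta)$ and ${\rm M}(Q',d',\Theta)$ are isomorphic.
\end{proposition}

\proof Write $R_{d'}'$ for the representation space of $Q'$. To $M'\in R_{d'}'$ we attach $M=\sigma(M')\in R_d^\gamma$, with $M_j=k\oplus M_j'$ for $j\in J$ and $M_j=M_j'$ otherwise, by the following rules:
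\begin{itemize}
\item $M_{\alpha_1}$ is the inclusion of the first summand, and $M_{\alpha_u}={\rm id}\oplus M_{\alpha_u}'$ for $u\geq 2$.
\item If $\beta$ is outside $\gamma$ and has an end point in $J$, the two components of $M_\beta$ are $M_{\beta^0}'$ and $M_\beta'$.
\item For all other arrows, $M_\beta=M_\beta'$.
\end{itemize}
For an arbitrary $M\in R_d^\gamma$ and $u=1,\ldots,r$, let $v_u\in M_{j_u}$ be the image of $1\in M_0$. Let $K_u\subset M_{j_u}$ be the kernel of the map to $M_i$ along $\gamma$, so that $K_r=0$. Then $M_{j_u}=kv_u\oplus K_u$. Tuples of vectors with complementary hyperplanes form the homogeneous space $G_d/G_{d'}$. So $M\mapsto(v_u,K_u)_u$ is an equivariant morphism $R_d^\gamma\rightarrow G_d/G_{d'}$.\\[1ex]
For $u\geq 2$, the map $M_{\alpha_u}$ sends $v_{u-1}$ to $v_u$ and $K_{u-1}$ into $K_u$. Conversely, if $M=\sigma(M')$, then $K_u=M_{j_u}'$, because $M_i'=0$. Therefore $\sigma$ identifies $R_{d'}'$ with the fibre over the base point, and
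$$R_d^\gamma\simeq G_d\times^{G_{d'}}R_{d'}'.$$
It remains to see that $M=\sigma(M')$ is stable if and only if $M'$ is stable.\\[1ex]
The kernel $N$ of an unframed factor of $M$ contains $M_0$, and hence all $v_u$. Thus $N_j=k\oplus N_j'$ for $j\in J$, with $N_j'\subset M_j'$. Put $N_j'=N_j$ at the other vertices. By the rules above, $N$ is a subrepresentation of $M$ if and only if $N'$ is one of $M'$. So the unframed factors of $M$ and $M'$ have the same dimension vectors, and (S2) holds for one if and only if it holds for the other.\\[1ex]
A subrepresentation $U$ of $M$ with $U_0=U_i=0$ satisfies $U_{j_u}\subset K_u=M_{j_u}'$ for all $u$. For an arrow $\beta$ outside $\gamma$ ending in $J$, invariance of $U$ under $M_\beta$ means that $U$ is invariant under $M_\beta'$ and annihilated by $M_{\beta^0}'$. It follows that these $U$ are precisely the unframed subrepresentations of $M'$. By the second part of Lemma \ref{dominant}, (S1) for $M$ is equivalent to (S1) for $M'$.\\[1ex]
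Since $R_d^{\rm st}\subset R_d^\gamma$, we get $R_d^{\rm st}\simeq G_d\times^{G_{d'}}(R_{d'}')^{\rm st}$. Taking quotients proves the claim.\hb

\example Take the arrows $0\rightarrow 4$ and $4\rightarrow p$ for $p=1,2,3$, with $d=(1,1,1,2)$ and $\varepsilon=(-,-,-,+)$. By Lemma \ref{explicit}, the moduli space is the projective line of planes in $k^3$ through $(1,1,1)$. Scaling the arrows acts trivially on it. Contraction of $0\rightarrow 4\rightarrow 1$ gives the cycle
$$0\rightarrow 2\leftarrow 4\rightarrow 3\leftarrow 0$$
with all dimensions equal to one. Scaling an arrow of this cycle acts on the same projective line with two fixed points.

\subsection{The induction}

{\bf Proof (of Theorem \ref{main1}, existence of the cells):} We may assume that the moduli space is non-empty and that all $d_i\geq 1$. Put $|d|=\sum_{i\in I}d_i$. We use induction on the triple of non-negative integers
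$$(\,|d|,\;\; |d|-|I|,\;\;\mbox{number of arrows of }Q\,),$$
ordered lexicographically. Stable representations are indecomposable, so $Q$ is connected. There are three cases.\\[1ex]
Suppose first that the graph underlying $Q$ contains a cycle, possibly a loop or a double edge. Give one arrow of the cycle a weight larger than the number of arrows of $Q$, and give all other arrows weight $1$. The signed sum of the weights along the cycle is then non-zero.\\[1ex]
Let $\widehat{d}$ be a lift. We have $|\widehat{d}|=|d|$. If some vertex of $Q$ has two vertices of the support of $\widehat{d}$ above it, the second entry of the triple drops. Otherwise, each $j$ has a single vertex $(j,c_j)$ above it. An arrow $\alpha:j\rightarrow l$ then lifts to the support only if $c_l-c_j=w_\alpha$, and in at most one way. This equation cannot hold for all arrows of the cycle, so the third entry drops. By Lemmas \ref{fixed} and \ref{cover} and by induction, all components of the fixed locus have cell decompositions. Lemma \ref{bb} provides one for ${\rm M}(Q,d,\Theta)$.\\[1ex]
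Suppose next that $Q$ is a tree and that all $d_i=1$. In an indecomposable representation, all arrows are non-zero, and they can be normalized to $1$. The moduli space is a point.\\[1ex]
Suppose finally that $Q$ is a tree and that some $d_i\geq 2$. Then $s\geq 1$ in Definition \ref{lex}, and we may assume $\Theta_{i_1}<0$ by duality. Proposition \ref{contract} identifies the moduli space with ${\rm M}(Q',d',\Theta)$, where $\Theta$ is again lexicographic and $|d'|<|d|$. Induction applies.\hb

\section{Applications of the cell decomposition}\label{applications}

\subsection{Tree modules}

Given bases of the spaces $M_j$, the coefficient quiver of $M$ has the basis vectors as vertices, and one arrow for each non-zero matrix entry of the maps $M_\alpha$. An indecomposable $M$ is a {\it tree module} if this quiver is a tree for suitable bases. Cells of indecomposables around tree modules are the subject of \cite{KiWe}.\\[1ex]
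{\bf Proof (of Theorem \ref{main1}, tree modules):} We go through the three cases of the induction. In the first, each cell contains a cell of the fixed locus, and push-down does not change the coefficient quiver. In the second, the coefficient quiver is $Q$ itself.\\[1ex]
In the third, let $M'$ be a tree module, and extend its basis by $v_1,\ldots,v_r$. The coefficient quiver of $\sigma(M')$ arises from that of $M'$ by stretching the basis vector at $0$ into a path with $r$ arrows. Each arrow formerly incident with this vector becomes incident with one vertex of the path. The result is again a tree.\hb

\subsection{Intersection theory and cohomology}

For a lexicographic stability, let $P(q)=\sum_Cq^{\dim C}$, the sum running over the cells of $Y={\rm M}(Q,d,\Theta)$. Combining \cite[Examples 1.9.1 and 19.1.11]{Fu} with Poincar\'e duality, we obtain:

\begin{corollary} Let $k={\bf C}$. The closures of the cells form a ${\bf Z}$-basis of the Chow group of $Y$, and the cycle map to Borel--Moore homology is an isomorphism. If $Y$ is non-empty of dimension $N$, then
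$$\sum_j\dim H^j(Y,{\bf Q})\,x^j=x^{2N}P(x^{-2}).$$
The number of isomorphism classes of stable tree modules in $R_d$ is at least the Euler characteristic $\chi(Y)=P(1)$.
\end{corollary}

\section{The generating function}\label{generating}

Fix $I=\{1,\ldots,n\}$ and signs $\varepsilon$, and let $P_d(q)$ count the cells of ${\rm M}_d^\varepsilon$ by dimension. We compute these polynomials by the Harder--Narasimhan method of \cite{Re3}.\\[1ex]
Let $\langle\,,\rangle$ be the Euler form of $Q$. We work with formal series over ${\bf Q}(q)$ in symbols $t^e$, indexed by the dimension vectors of $Q$, with product
$$t^et^f=q^{-\langle f,e\rangle}t^{e+f}.$$
Write $\widetilde{d}$ for $d\in{\bf N}I$ extended by $1$ at the vertex $0$, and put $[d]=\prod_{i\in I}\prod_{u=1}^{d_i}(1-q^{-u})$. Define
$$A_p=\sum_{{\rm supp}(d)\subset\{p,\ldots,n\}}\frac{q^{-\langle d,d\rangle}}{[d]}\,t^d,\qquad \widetilde{A}=\sum_{d\in{\bf N}I}\frac{q^{1-\langle\widetilde{d},\widetilde{d}\rangle}}{[d]}\,t^{\widetilde{d}}.$$
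In particular, $A_{n+1}=1$.

\begin{theorem}\label{series} We have
$$\sum_{d\in{\bf N}I}P_d(q)\,t^{\widetilde{d}}=A_+^{-1}\cdot\widetilde{A}\cdot A_-^{-1}.$$
Here $A_+$ is the product of the series $A_pA_{p+1}^{-1}$ over all $p$ with $\varepsilon_p=+$, in increasing order, and $A_-$ is the product of the series $A_{p+1}^{-1}A_p$ over all $p$ with $\varepsilon_p=-$, in decreasing order.
\end{theorem}

\proof By Lemma \ref{explicit}, the open set $R_d^{\rm st}$ is defined over ${\bf Z}$. The $G_d$-bundle $R_d^{\rm st}\rightarrow{\rm M}_d^\varepsilon$ is trivial over each cell by the Quillen--Suslin theorem. Given finitely many $d$, we spread out the cells and these trivializations over a finitely generated subring of $k$, and then reduce to finite fields. This shows that
$$P_d(q)=|R_d^{\rm st}({\bf F}_q)|/|G_d({\bf F}_q)|$$
holds for these $d$ and infinitely many prime powers $q$. So it suffices to count points.\\[1ex]
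For a class ${\cal X}$ of representations over ${\bf F}_q$, let $Z({\cal X})$ be the sum of $t^{\underline{\dim}\,X}/|{\rm Aut}\,X|$ over its isomorphism classes. By the Hall algebra formula used in \cite{Re3},
$$Z({\cal X})Z({\cal Y})=\sum_{[M]}\frac{|\{U\subset M\, :\, U\in{\cal X},\; M/U\in{\cal Y}\}|}{|{\rm Aut}\,M|}\,t^{\underline{\dim}\,M}.$$
The representations supported on $\{p,\ldots,n\}$ have the series $A_p$. Those with $\dim M_0=1$ have the series $\widetilde{A}/(q-1)$.\\[1ex]
Define the sign of a non-zero unframed $X$ as $\varepsilon_p$, where $p$ is minimal with $X_p\not=0$. Let ${\cal T}$ consist of the unframed representations all of whose non-zero factors are positive, and ${\cal F}$ of those all of whose non-zero subrepresentations are negative. The class ${\cal T}$ is closed under factors and extensions, ${\cal F}$ is closed under subrepresentations and extensions, and ${\rm Hom}({\cal T},{\cal F})=0$.\\[1ex]
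A positive representation, with first non-zero space at $p$, has a non-zero subrepresentation in ${\cal T}$, namely the one generated at $p$. Dually, a negative representation has a non-zero factor in ${\cal F}$. So $M\in R_d$ is stable if and only if it has no non-zero subrepresentation in ${\cal T}$ and no non-zero factor in ${\cal F}$.\\[1ex]
It follows that every $M\in R_d$ has a unique filtration $T\subset M'\subset M$ with $T\in{\cal T}$, with $M'/T$ stable, and with $M/M'\in{\cal F}$. Indeed, $T$ has to be the largest subrepresentation in ${\cal T}$, and $M/M'$ the largest factor in ${\cal F}$. This choice has the required properties because both classes are closed under extensions. Thus
$$\widetilde{A}=Z({\cal T})\cdot\sum_dP_d(q)t^{\widetilde{d}}\cdot Z({\cal F}).$$
Let ${\cal T}_p$ be the part of ${\cal T}$ supported on $\{p,\ldots,n\}$. If $\varepsilon_p=-$, then ${\cal T}_p={\cal T}_{p+1}$. Now let $\varepsilon_p=+$, and let ${\cal G}_p$ consist of the representations supported on $\{p,\ldots,n\}$ and generated at $p$. Each $X$ supported on $\{p,\ldots,n\}$ has a unique subrepresentation $U\in{\cal G}_p$ with $(X/U)_p=0$. Hence $Z({\cal G}_p)=A_pA_{p+1}^{-1}$. Moreover, $X\in{\cal T}_p$ if and only if $X/U\in{\cal T}_{p+1}$, so that $Z({\cal T}_p)=Z({\cal G}_p)Z({\cal T}_{p+1})$. This gives $Z({\cal T})=A_+$. The equality $Z({\cal F})=A_-$ is dual.\hb

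\remark For a single vertex with $\varepsilon=-$, the right hand side is $\widetilde{A}A_1^{-1}$. Up to normalization, this is the quotient of $q$-hypergeometric series which describes the non-commutative Hilbert schemes in \cite[Section 5]{Re1}.

\section{Asymptotics}\label{asymp}

Let $|I|=n$ and $D=|d|\geq 1$. Give each $\Theta\in({\bf Z}\setminus\{0\})^I$ the mass $\prod_i|\Theta_i|^{-1}$. The logarithmic density of a set of stabilities is the limit, for $T\rightarrow\infty$, of its share in the mass of the box $\max_i|\Theta_i|\leq T$. Theorem \ref{main2} follows from Theorem \ref{main1} and the next estimate.

\begin{proposition} For an integer $T\geq 2$, the share of the non-separated stabilities in this box is at most
$${n\choose 2}\cdot\frac{1+2\log D}{\log T}.$$
\end{proposition}

\proof Number the vertices by decreasing $|\Theta_i|$. If all consecutive ratios exceed $D$, then $\Theta$ is separated. Hence a non-separated $\Theta$ has two entries, of absolute values $a$ and $b$, with $a/D\leq b\leq Da$. For fixed $a$, the sum of $1/b$ over this range is at most $1+2\log D$, whereas the sum over $1\leq b\leq T$ is at least $\log T$. Summing over all pairs of vertices gives the bound.\hb

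\end{document}
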